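\documentclass[12pt]{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\curl}{\mathop{\rm curl}\nolimits}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}
\begin{frontmatter}

\title{Exact boundary of the opaque region for metallic photonic crystals
in a host with negative permeability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The full Maxwell equations are studied for a metallic photonic crystal of
arbitrary smooth geometry in a host with negative permeability $\mu$. For a
lossless metal with a small penetration depth $\delta$ the boundary of the
opaque region is found. If the metal is convex, no wave of any direction or
polarization propagates at $\mu\le-1$, while waves exist at infinitely many
values of $\mu$ converging to $-1$. Otherwise the boundary lies at
$\mu=-1-K^2\delta^2/2+o(\delta^2)$, where $K$ is the largest concave
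curvature of the metal. For an Ohmic metal and $\mu\ne-1$, the attenuation of
every Bloch wave in the limit $\delta\to0$ is at least that of the empty
host, and this bound is sharp. A left-handed band of bare lossless wires is
obtained near $\mu=0$.
\end{abstract}

\end{frontmatter}

A medium with negative permittivity $\epsilon$ and negative permeability
$\mu$ carries waves whose phase moves against the flow of energy, as Veselago
pointed out \cite{ve}. The first such left-handed material (LHM) \cite{sm}
took its negative $\epsilon$ from a metallic photonic crystal (MPC), namely
a lattice of wires \cite{pe}.

Pokrovsky and Efros \cite{po} objected that the permittivity of the wires
depends on the magnetic properties of their surroundings. They found that
an MPC immersed in a host with $\mu<0$ has no propagating modes. Their
derivation is for a square lattice of thin round wires of a normal metal and
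for s-polarized waves, and it keeps only the total current of each wire.
Later work concentrated on avoiding this conclusion. Marqu\'es and Smith
\cite{ma} stressed that in practical structures the wires are not in contact
with the magnetic medium, and Dewar \cite{de} obtained an LHM by cladding
them with a nonmagnetic dielectric. To our knowledge, the range in which the
conclusion holds for bare metal has not been determined.

The value $\mu=-1$ is known to be special for surface waves on planes and
cylinders \cite{ru,an}. The group of Bonnet-Ben Dhia \cite{bo} and Nguyen and
Sil \cite{ng,ns} gave conditions under which equations with sign-changing
coefficients are well posed, including strictly convex bodies at
$\epsilon=\mu=-1$. Miyanishi and Rozenblum \cite{mi} showed that convexity
controls the side from which static resonances approach $-1$. These results
do not say at which $\mu$ a crystal transmits.

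In this paper we answer this question for any smooth three-dimensional MPC
with a small penetration depth. The volume fraction of the metal, the
polarization and the direction of the wave are arbitrary. First we prove
that a lossless crystal is opaque beyond an explicit value of $\mu$. Then we
show that this value is sharp, find the smallest attenuation possible with
losses, and derive a left-handed band. The comparison of the two media by a
reflection is taken from Refs.~\cite{bo,ng,ns}, and the curvature correction
to the reflection from Ref.~\cite{ng}. The sharp threshold requires, in
addition, a normal stretch and a special cutoff.

We set $c=1$, measure lengths in lattice constants, and use relative
$\epsilon$, $\mu$ and the time factor $e^{-i\omega t}$, $\omega>0$. The metal
fills a periodic region $M$, the host fills the rest $D$, and the interface
$\Sigma$ is smooth. For parallel wires any period along the axis may be
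chosen. The metal has permeability $1$ and permittivity $\epsilon_M$. The
host has permittivity $\epsilon$ and permeability $\mu=-m$. We write
\[
\gamma^2=-\omega^2\epsilon_M,\qquad \delta=1/|\gamma|,\qquad
\kappa^2=m\omega^2\epsilon .
\]
Thus $\gamma^2>0$ for a lossless (plasma or London) metal,
$\gamma^2=-i\omega\sigma$ for an Ohmic one, and $\re\kappa$ is the
attenuation constant of the empty host.

Let $\langle\cdot,\cdot\rangle_M$ and $\langle\cdot,\cdot\rangle_D$ be the
$L^2$ products over the two parts of a unit cell. All fields belong to
$H(\curl)$, that is, they are locally square integrable together with their
curls. A Bloch wave is a nonzero field with
$E(r+a)=e^{ik\cdot a}E(r)$ for all lattice vectors $a$, such that
\begin{equation}\label{max}
W_M(E,F)=W_D(E,F)
\end{equation}
for every field $F$ with the complex conjugate Bloch vector $\bar k$. Here
\begin{align*}
W_M(E,F)&=\langle\curl E,\curl F\rangle_M+\gamma^2\langle E,F\rangle_M,\\
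W_D(E,F)&=m^{-1}\langle\curl E,\curl F\rangle_D
          +\omega^2\epsilon\langle E,F\rangle_D .
\end{align*}
Eq.~(\ref{max}) is the weak form of the Maxwell equations together with the
boundary conditions on $\Sigma$.

We begin with the lossless case, where $m$, $\epsilon$, $\gamma^2$ are
positive and $k$ is real. We vary $m$ and keep the other parameters fixed.
Both energies $W_M(E)\equiv W_M(E,E)$ and $W_D(E)$ are positive. For a
tangential electric field $\xi$ on $\Sigma$ put
\[
(\xi,\xi)=\min W_M(E),\qquad (T(m)\xi,\xi)=\min W_D(E),
\]
where the minima are over fields with tangential trace $\xi$. This makes the
traces a Hilbert space and $T(m)$ a bounded positive operator on it. A Bloch
wave minimizes the energy in each medium. For such a minimizer
$W_M(E,F)-W_D(E,F)=(\xi-T\xi,\xi_F)$, where $\xi_F$ is the trace of $F$.
Therefore a Bloch wave exists if and only if $1$ is an eigenvalue of $T(m)$.
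From the definition,
\begin{equation}\label{mon}
T(m')\le T(m)\le (m'/m)\,T(m')\qquad (m<m'),
\end{equation}
so $T(m)$ is norm continuous and nonincreasing.

Let $n$ be the normal pointing into the host and $S=\nabla n$ the curvature
tensor of $\Sigma$. Its eigenvalues $c_1,c_2$ are nonnegative where the metal
is convex. Put
\[
h=c_1+c_2,\qquad K=\max\bigl(0,\,-\min\nolimits_\Sigma c_{1,2}\bigr).
\]
We call the metal convex if $K=0$, as it is for separate straight wires of
convex cross section.

{\bf (A)} {\it There is a constant $C_\Sigma\ge1$, depending only on the
geometry, with the following property. Let
$\gamma_0^2=C_\Sigma(1+\omega^2\epsilon)$ and $\gamma^2>\gamma_0^2+K^2$. Then
there is no Bloch wave with real $k$ at any $m\ge m_+$, where}
\begin{equation}\label{mplus}
\frac{m_+-1}{m_++1}=\frac{K^2}{4(\gamma^2-\gamma_0^2)} .
\end{equation}
{\it In particular, $m_+=1$ for a convex metal.}

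To prove this we take $m=m_+$, which lies between $1$ and $5/3$. We continue
an arbitrary field $E$ from the metal into the host so that the continuation
has less energy than $E$. Here $C$ denotes constants that depend only on
$\Sigma$. For $y\in\Sigma$ and $0<s<\ell$ define
\[
\Phi(y-sn)=y+tn,\qquad t=ms+\tfrac12m(1+m)(h+K)s^2 .
\]
For a small $\ell$, depending only on $\Sigma$, this is a diffeomorphism of a
layer of the metal onto a layer of the host. In the principal axes its
Jacobi matrix is $\Phi'={\rm diag}(\rho_1,\rho_2,-t_s)+O(s^2)$, where
$t_s=\partial t/\partial s$ and
\[
\rho_i=\frac{1+c_it}{1-c_is}=1+(1+m)c_is+O(s^2).
\]
Let $\chi(s)$ be a cutoff with $\chi(0)=1$, $\chi(\ell)=0$. Set
$\tilde E\circ\Phi=(\Phi')^{-T}\chi E$, and $\tilde E=0$ beyond the layer.
The field $\tilde E$ has the same tangential trace and Bloch vector as $E$.
With $B=\curl E$,
\[
(\curl\tilde E)\circ\Phi=\frac{\Phi'G}{\det\Phi'},\qquad
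G=\curl(\chi E)=\chi B-\chi'\,n\times E .
\]
After the change of variables, the squares of the normal and of the first
tangential component of $G$ enter $\|\curl\tilde E\|_D^2$ with the weights
\begin{align*}
\frac{t_s}{\rho_1\rho_2}&=m\,[1+(1+m)Ks+O(s^2)],\\
\frac{\rho_1}{\rho_2t_s}&=m^{-1}[1-(1+m)(2c_2+K)s+O(s^2)] .
\end{align*}
The remaining weight is obtained by exchanging the indices, and the mixed
terms are $O(s^2)$. Since $c_i\ge-K$, all three square brackets, with the
mixed terms included, are bounded by
\[
w=1+2bs+Cs^2,\qquad b=(1+m)K/2 .
\]
Hence
\begin{equation}\label{dens}
W_D(\tilde E)\le\int_{s<\ell}\left(w\chi^2|B_n|^2+\frac{w}{m^2}|G_t|^2
+C\omega^2\epsilon\,\chi^2|E|^2\right)dV,
\end{equation}
where the subscripts $n$ and $t$ mark normal and tangential parts.

We choose $\chi=w^{-1/2}\cos\theta$ with $\theta=\pi s/2\ell$. Then
$w\chi^2\le1$. Because $s\le\ell\sin\theta$, we also have
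$\sqrt w\,|\chi'|\le b+A\sin\theta$, where $A=\pi/2\ell+C\ell$. Put
$\Gamma^2=\gamma^2-C\omega^2\epsilon-1$, with the constant of
Eq.~(\ref{dens}), and take $C_\Sigma$ so large that
$\Gamma^2-A^2\ge\gamma^2-\gamma_0^2$. Two applications of the Cauchy
inequality give
\begin{align*}
w|G_t|^2&\le\left[\cos^2\theta+\frac{(b+A\sin\theta)^2}{\Gamma^2}\right]
\left(|B_t|^2+\Gamma^2|E|^2\right)\\
&\le\left[1+\frac{b^2}{\Gamma^2-A^2}\right]
\left(|B_t|^2+\Gamma^2|E|^2\right).
\end{align*}
By Eq.~(\ref{mplus}) the last square bracket does not exceed $m^2$. So the
integrand of Eq.~(\ref{dens}) is at most $|B|^2+(\gamma^2-1)|E|^2$, and
\begin{equation}\label{strict}
(T(m_+)\xi,\xi)<(\xi,\xi)\qquad\mbox{for all }\xi\ne0 .
\end{equation}
By Eq.~(\ref{mon}) the same holds for all larger $m$, which proves (A).

For round wires the condition on $\gamma$ can be made explicit. Let the wires
have radius $R$, and let the coaxial cylinders of some radius $R_1>R$ be
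disjoint. The wires need not be parallel. Take $m=1$ and the inversion
$\rho\to R^2/\rho$ of the distance from the axis, for $R^2/R_1<\rho<R$. Its
stretch factors are $\nu,\nu,1$, where $\nu=R^2/\rho^2$. So the weights of
the components of $G$ are $1,1,\nu^{-2}\le1$, and those of $E$ are
$1,1,\nu^2\le(R_1/R)^4$. Take $\chi=\cos\theta$, with $\theta$ growing
linearly from $0$ to $\pi/2$ across the layer. Then
$|G|^2\le|B|^2+\theta'^2|E|^2$, and Eq.~(\ref{strict}) holds with $m_+=1$
whenever
\begin{equation}\label{round}
\gamma^2>\left[\frac{\pi R_1}{2R(R_1-R)}\right]^2
+\omega^2\epsilon\left(\frac{R_1}{R}\right)^4 .
\end{equation}
If the axes are at least $4R$ apart, it is enough that
$\delta^{-2}>\pi^2/R^2+16\,\omega^2\epsilon$.

Next we show that the threshold is sharp.

{\bf (B)} {\it Let $k$ be any real vector. If the metal is convex and
$\gamma>\gamma_0$, or if it consists of round wires obeying
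Eq.~(\ref{round}), then Bloch waves with this $k$ exist at infinitely many
values $m_j<1$ that converge to $1$. If $K>0$ and $\delta$ is small enough,
there is a largest value $m_*(k)$ at which such a wave exists, and}
\begin{equation}\label{mstar}
m_*(k)=1+\tfrac12K^2\delta^2+o(\delta^2)
\end{equation}
{\it as $\delta\to0$ at fixed $\omega^2\epsilon$, uniformly in $k$.}

The proof needs a lower bound for the top $\lambda(m)$ of the spectrum of
$T(m)$. It also needs the fact that the spectrum near $1$ consists of true
waves.

For the lower bound, take a small patch of $\Sigma$. Let $\varphi$ be the
signed geodesic distance from a curve in the patch, so that
$|\nabla\varphi|=1$. Let $\eta$ be a smooth real function supported in the
patch, with $\int\eta^2=1$. Put
\[
g=\eta e^{i\beta\varphi},\qquad \xi=n\times\nabla g,\qquad
\bar c=\int_\Sigma c_\perp\eta^2,
\]
where $c_\perp$ is the normal curvature in the direction
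$n\times\nabla\varphi$. If $K>0$, the patch and the curve can be chosen so
that $\bar c$ is as close to $-K$ as we wish. As trial functions we take
\[
E(y-sn)=e^{-\beta s}(1-sS)^{-1}\xi(y),\qquad \Psi(y+tn)=e^{-\beta t}g(y).
\]
They are cut off at a fixed small distance from $\Sigma$, which produces
exponentially small errors. Having small support, they extend to Bloch
functions with any $k$.

The volume element in the metal is $J\,ds\,dA$, where $J=\det(1-sS)$. The
tangential part of $\curl E$ has modulus $\beta|E|$, and the normal part is
$e^{-\beta s}\Delta g/J$. For large $\beta$,
\begin{align*}
J|(1-sS)^{-1}\xi|^2&=\beta^2\eta^2[1+(2c_\perp-h)s]+O(1+\beta^2s^2),\\
|\Delta g|^2/J&=\beta^4\eta^2[1+hs]+O(\beta^2+\beta^4s^2).
\end{align*}
Similarly, in the host the normal and tangential derivatives of $\Psi$
contribute $\beta^2\eta^2[1+ht]$ and $\beta^2\eta^2[1+(2c_\perp-h)t]$, up to
$O(1+\beta^2t^2)$ and the factor $e^{-2\beta t}$. Integration gives
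\begin{gather*}
\|\curl E\|_M^2=\beta^3+\tfrac12\bar c\beta^2+O(\beta),\qquad
\|E\|_M^2=\tfrac12\beta+O(1),\\
\|\nabla\Psi\|_D^2=\beta+\tfrac12\bar c+O(\beta^{-1}).
\end{gather*}
Any field $F$ in the host with trace $\xi$ has $n\cdot\curl F=\Delta g$ on
$\Sigma$. By the Gauss theorem,
$|\langle\curl F,\nabla\Psi\rangle_D|=\int_\Sigma|\nabla g|^2=\beta^2+O(1)$.
The Cauchy inequality then bounds $\|\curl F\|_D^2$ from below, and we obtain
\begin{equation}\label{low}
m\lambda(m)\ge
\frac{\beta^3-\frac12\bar c\beta^2+O(\beta)}
{\beta^3+\frac12\bar c\beta^2+\frac12\gamma^2\beta+O(\beta+\gamma^2)} .
\end{equation}
The error terms depend on the patch and on $\eta$, but not on $k$, $m$ or
$\gamma$.

For the second fact we use two tools. The first is the decomposition
$E=\nabla p+U$ into longitudinal and transverse Fourier components, in which
$p$ and $U$ are bounded in $H^1$ by the $H(\curl)$ norm of $E$. If a sequence
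$E_j$ tends weakly to zero, then $p_j$ and $U_j$ tend to zero in $L^2$ by the
Rellich theorem.

The second is a mirror inequality. Call a sequence of fields {\it null} if it
is bounded in $H(\curl)$ and tends to zero in $L^2$. Suppose that $V_j$ is
null and that $\langle\curl V_j,\curl F_j\rangle_D\to0$ for every null
sequence $F_j$ vanishing in $M$. Then
\begin{equation}\label{mir}
\|\curl V_j\|_D\le\|\curl V_j\|_M+o(1).
\end{equation}
Indeed, let $\tilde V_j$ be the continuation constructed above, but with
$t=s$ and an arbitrarily small $\ell$. It satisfies
\[
\|\curl\tilde V_j\|_D\le(1+C\ell)\|\curl V_j\|_M+C_\ell\|V_j\|_M .
\]
Taking $F_j=V_j-\tilde V_j$ in $D$ gives
$\|\curl V_j\|_D^2=\langle\curl V_j,\curl\tilde V_j\rangle_D+o(1)$. It remains
to let $j\to\infty$ and then $\ell\to0$. The same argument works with $M$ and
$D$ exchanged. It also works for scalars, with the gradient and $H^1$ in place
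of the curl and $H(\curl)$.

We claim that {\it if $m\ne1$, $\gamma^2>\omega^2\epsilon$, and $1$ belongs
to the spectrum of $T(m)$, then $1$ is an eigenvalue.} Otherwise there are
unit vectors $\xi_j$ that tend weakly to zero and satisfy
$(1-T)\xi_j\to0$. Let $E_j=\nabla p_j+U_j$ be the corresponding minimizers.
They obey Eq.~(\ref{max}) exactly for test fields that vanish in one of the
media, and up to $o(1)$ for all bounded test fields. The exact equations give
the hypothesis of Eq.~(\ref{mir}) for $U_j$ in both media. Tested with
gradients, they give it for $p_j$ in the host. Thus
\[
\|\curl E_j\|_D=\|\curl E_j\|_M+o(1),\qquad
\|\nabla p_j\|_D\le\|\nabla p_j\|_M+o(1).
\]
The test fields $F=U_j$ and $F=\nabla p_j$ now yield
\[
(1-m^{-1})\|\curl E_j\|_M^2\to0,\qquad
(\gamma^2-\omega^2\epsilon)\|\nabla p_j\|_M^2\le o(1).
\]
So $W_M(E_j)\to0$, which contradicts $(\xi_j,\xi_j)=1$ and proves the claim.

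Let $K>0$. Substituting $\beta=\gamma^2/|\bar c|$ into Eq.~(\ref{low}) gives
\[
m\lambda(m)\ge1+\tfrac12\bar c^{\,2}\delta^2+O(\delta^4).
\]
On the other hand, $\lambda(m_+)<1$ by Eq.~(\ref{strict}) and the claim. Since
$\lambda$ is continuous and nonincreasing, there is a largest $m_*$ with
$\lambda(m_*)=1$. It satisfies
\[
1+\tfrac12\bar c^{\,2}\delta^2+O(\delta^4)\le m_*<m_+
=1+\tfrac12K^2\delta^2+O(\delta^4).
\]
By the claim there is a wave at $m_*$, and there is none at larger $m$.
Letting $\bar c\to-K$ after $\delta\to0$ gives Eq.~(\ref{mstar}).

Let now $K=0$, and put $Q(m)=1-T(m)$. The limit $\beta\to\infty$ in
Eq.~(\ref{low}) shows that $\lambda(1)\ge1$. Together with
Eq.~(\ref{strict}) this means that $0$ is the bottom of the spectrum of
$Q(1)$ but is not an eigenvalue. Hence $Q(1)$ has positive spectral points
arbitrarily close to $0$. Suppose that there are no waves in an interval
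$m_1<m<1$. By the claim, $Q(m)$ is invertible there. Its inverse is
nonincreasing in $m$. To see this, note that for close values $m<m'$ the
operators $Q_x=Q(m)+x[Q(m')-Q(m)]$, $0\le x\le1$, are invertible, and
\[
dQ_x^{-1}/dx=-Q_x^{-1}[Q(m')-Q(m)]Q_x^{-1}\le0 .
\]
So the top of the spectrum of $Q(m)^{-1}$ stays bounded as $m\to1$. By norm
continuity, however, $Q(m)$ has positive spectral points that tend to $0$.
This contradiction completes the proof of (B).

We turn to the crystal with losses, which includes the normal metal of
Ref.~\cite{po}. Here the question is how small $\im k$ can be. Let
$\re\gamma^2\ge0\ge\im\gamma^2$. Fix the geometry, the frequency, and a
passive host with $\re\mu<0$ and $\re\kappa>0$.

{\bf (C)} {\it Suppose that one of the following holds:
(i) $\im\mu>0$; (ii) $\mu<-1$; (iii) $-1<\mu<0$ and
$|\im\gamma^2|\ge\vartheta|\gamma|^2$ with a fixed $\vartheta>0$. Then for
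every $q<\re\kappa$ and all sufficiently small $\delta$, every Bloch wave has
$|\im k|>q$.}

For an Ohmic metal this covers every negative $\mu$ except $-1$. Convergence
to the perfect conductor is known for ordinary dielectric hosts \cite{ca}.
Here we must also exclude short surface waves, which have no counterpart in
the limit.

Assume that (C) fails. Then there are waves $E_j=e^{ik_j\cdot r}u_j$ with
periodic $u_j$, $|\gamma_j|\to\infty$ and $|\im k_j|\le q$. We may take
$\re k_j$ in the Brillouin zone and $k_j\to k$. With
$L_k=\curl+ik\times$, Eq.~(\ref{max}) states that for all periodic $v$
\begin{equation}\label{per}
\langle L_{k_j}u_j,L_{\bar k_j}v\rangle_M+\gamma_j^2\langle u_j,v\rangle_M
=m^{-1}\left[\langle L_{k_j}u_j,L_{\bar k_j}v\rangle_D
+\kappa^2\langle u_j,v\rangle_D\right].
\end{equation}
We normalize the waves by
$\|\curl u_j\|^2+\|u_j\|_D^2+|\gamma_j|^2\|u_j\|_M^2=1$ and pass to
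subsequences when needed.

The weak limit $u$ vanishes in $M$. Take $v=u$ in Eq.~(\ref{per}) and let
$j\to\infty$. Since $L_{\bar k}=L_k+2\im k\times$, we get
\[
\|L_ku\|^2+\kappa^2\|u\|^2=-2\langle L_ku,\im k\times u\rangle .
\]
Dividing by $\kappa$ and taking the real part gives
\[
\re\kappa\left(\|L_ku\|^2+|\kappa|^2\|u\|^2\right)
\le q\left(\|L_ku\|^2+|\kappa|^2\|u\|^2\right),
\]
so $u=0$. Write $u_j=\nabla p_j+U_j$. For a scalar $\psi$ vanishing in $M$,
the test field $v=\nabla\psi+i\bar k_j\psi$ gives $\langle u_j,v\rangle_D=0$.
The scalar form of Eq.~(\ref{mir}) therefore applies, and
\[
\|\nabla p_j\|_D\le\|\nabla p_j\|_M+o(1)=\|u_j-U_j\|_M+o(1)\to0 .
\]
Thus the sequence $u_j$ is null.

Let $X_M$, $X_D$ and $Z$ be the limits of $\|\curl u_j\|_M^2$,
$\|\curl u_j\|_D^2$ and $\gamma_j^2\|u_j\|_M^2$. The normalization,
Eq.~(\ref{per}) with $v=u_j$, and Eq.~(\ref{mir}) for $u_j$ give, in this
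order,
\begin{equation}\label{lim}
X_M+X_D+|Z|=1,\qquad X_M+Z=X_D/m,\qquad X_D\le X_M .
\end{equation}
Also $\re Z\ge0\ge\im Z$. In case (i) we have $\im(1/m)>0$, so the imaginary
part of the second relation gives $X_D=0$. In case (ii) its real part gives
$X_M\le X_M/m$. In both cases $X_M=X_D=Z=0$, contrary to the first relation.

In case (iii) the imaginary part gives $Z=0$. It is then enough to show that
$X_M\le X_D$, because together with $X_M=X_D/m$ and $m<1$ this forces
$X_M=X_D=0$. So we check the hypothesis of Eq.~(\ref{mir}) in the metal.

Let $F_j$ be null and vanish in $D$. Following Ref.~\cite{bi}, we replace it
by a smoother field. In the decomposition $F_j=\nabla\psi_j+V_j$ we have
$\nabla\psi_j=-V_j$ in $D$, so $\psi_j$ is bounded in $H^2(D)$. Extend it from
$D$ to a function $\hat\psi_j$ bounded in $H^2$ of the whole cell. Then
$G_j=V_j+\nabla\hat\psi_j$ is bounded in $H^1$, vanishes in $D$, and has the
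same curl as $F_j$. Put $v=G_j$ in Eq.~(\ref{per}). The terms containing $k_j$
tend to zero, since $u_j$ is null and $G_j$ is precompact in $L^2$. If $s$ is
the distance to $\Sigma$, the Hardy inequality
$\|G_j/s\|_M\le C\|\nabla G_j\|_M$ gives
\[
|\langle\curl u_j,\curl F_j\rangle_M|\le C|\gamma_j|^2\|su_j\|_M+o(1).
\]
Finally take $v=s^2u_j$ in $M$ and $v=0$ in $D$. With
$P_j=\|sL_{k_j}u_j\|_M$, Eq.~(\ref{per}) gives
\[
\bigl|P_j^2+\gamma_j^2\|su_j\|_M^2\bigr|\le CP_j\|u_j\|_M .
\]
As $\re\gamma_j^2\ge0$, the left side is at least
$\sqrt2\,|\gamma_j|P_j\|su_j\|_M$. Therefore
$|\gamma_j|^2\|su_j\|_M\le C|\gamma_j|\,\|u_j\|_M$, which tends to zero
because $Z=0$. This proves (C).

The constant $\re\kappa$ cannot be increased. Consider metal plates of
thickness $d_M$ separated by gaps $d$. Their symmetric p-polarized wave along
the plates obeys
\[
\frac{a}{\epsilon}\tanh\frac{ad}{2}
=\frac{\omega^2a_M}{\gamma^2}\tanh\frac{a_Md_M}{2},
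\qquad a^2=k^2+\kappa^2,\quad a_M^2=k^2+\gamma^2 .
\]
The right side is $O(\delta)$, and the left side has a simple zero at
$a^2=0$. By Rouch\'e's theorem there is a root $k=i\kappa+O(\delta)$.

It remains to see whether the waves of a lossless crystal at $-1<\mu<0$ can
be left-handed. Take separate parallel wires with volume fraction $f$, and
s-polarized waves with $k$ normal to the wires. Let $\epsilon$, $\mu$ and
$\gamma^2>0$ be real analytic functions of $\omega$ near a frequency
$\omega_m$ at which $\mu=0$ and $\mu'>0$. Let $v$ solve $\Delta v=\gamma^2v$
in the cross section of the wires, with $v=1$ on its boundary, and let
$v_{av}$ be its average there. Define
\[
\epsilon_{ef}=(1-f)\epsilon+f\epsilon_Mv_{av},\qquad
k\cdot Nk=\min_\phi\int_D|k+\nabla\phi|^2 ,
\]
where the cell has unit area and $\phi$ is periodic. The tensor $N$ is
positive definite because the host is connected. For round wires
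$v_{av}=2I_1(\gamma R)/\gamma RI_0(\gamma R)$, so that $\epsilon_{ef}<0$ at
small $\delta$. The expression for $\epsilon_{ef}$ is the dual of the formula
of Silveirinha and Engheta \cite{si} for rods in a host with $\epsilon=0$.

{\bf (D)} {\it If $\epsilon_{ef}(\omega_m)<0$, the crystal has a band}
\begin{equation}\label{lh}
\omega(k)=\omega_m-\frac{k\cdot Nk}{\omega_m^2\,\mu'\,|\epsilon_{ef}|}+O(k^4).
\end{equation}
{\it For small $k\ne0$ it lies at $\mu<0$, and
$k\cdot\partial\omega/\partial k<0$.}

Indeed, eliminate the field inside the wires and multiply Eq.~(\ref{max}) by
$\mu$. For the $z$-components this gives
\[
\langle\nabla E,\nabla F\rangle_D
-\mu\left[\omega^2\epsilon\langle E,F\rangle_D-\Lambda(E,F)\right]=0 .
\]
Here $\Lambda$ is the form $W_M$ evaluated on the interior solutions. It is
bounded on $H^1(D)$, and $\Lambda(1,1)=\gamma^2fv_{av}$. Written for the
periodic parts of the fields, the left side is analytic in $k$ and $\omega$.
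At $k=0$, $\omega=\omega_m$ it is the form of the Neumann Laplacian, whose
eigenvalue $0$ is simple. This eigenvalue continues to a real analytic
function $\zeta(k,\omega)$, which is even in $k$ by complex conjugation.
Perturbation theory, to second order in $k$ and first order in $\mu$, gives
\[
(1-f)\zeta=k\cdot Nk-\omega^2\mu\,\epsilon_{ef}+O(k^4+|\mu|k^2+\mu^2).
\]
The implicit function theorem applied to $\zeta=0$ yields Eq.~(\ref{lh}). To
leading order this is Veselago's dispersion law with both $\mu$ and
$\epsilon_{ef}$ negative.

Let us compare these results with Ref.~\cite{po}. For a normal metal with a
strong skin effect, statement (C) confirms its conclusion at every fixed
$\mu\ne-1$. It also extends it to thick wires, connected networks and all
polarizations, and supplies the sharp attenuation. For a lossless metal the
conclusion holds only beyond the threshold found in (A) and (B). The waves
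near $\mu=-1$ vary rapidly along the surface, so a theory that keeps only the
total current of a wire cannot contain them. The band (D) lies where the
impedance term of Ref.~\cite{po}, which is proportional to $1/|\mu|$, is no
longer small. The designs of Refs.~\cite{ma,de} contain a third, nonmagnetic
medium and are not restricted by (A) or (C).

In summary, a lossless convex MPC with a small penetration depth is opaque for
all $\mu\le-1$, and the number $-1$ cannot be improved. Concave parts of the
metal move this boundary by $K^2\delta^2/2$ to leading order. We have assumed
a local isotropic host and a metal without sharp edges. The proof of (C) gives
no explicit bound on $\delta$, and the attenuation for an Ohmic metal at
exactly $\mu=-1$ is left open.

\end{document}
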